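\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Fixed length quarantines and the age of infection]{Scheduling fixed length quarantines when infectivity depends on the age of infection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Kermack--McKendrick age of infection model, in which infected individuals can be isolated at a bounded rate for a fixed total time. We prove that every schedule minimizing the final size is one interval of maximal effort, provided the infectivity profile is log-concave, or is nonincreasing after an optional exponential latent period. The initial infections may have any age distribution. After a change of time, the exponential profile gives the theorem of Feng, Iyer and Li for the SIR system. We also show that the conclusion fails for some unimodal profiles.
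\end{abstract}
\maketitle

\section{Introduction}

In the model of Kermack and McKendrick~\cite{KM}, an infected individual transmits the disease at a rate that depends on the time since infection. When this rate decays exponentially, the model reduces to the SIR system
\begin{equation}\label{e:SIR}
  \partial_t S=-\beta SI\,,\qquad \partial_t I=\beta SI-\gamma I\,,\qquad \partial_t R=\gamma I\,.
\end{equation}
Feng, Iyer and Li~\cite{FIL} studied quarantines that lower $\beta$ from $\beta_n$ to $\beta_q\in(0,\beta_n)$ on a finite union of intervals of total length~$T_0$. They proved that $R(\infty)$ is minimized by a single interval~$\tau$, which either starts at time $0$ or satisfies
\begin{equation}\label{e:FIL}
  \int_\tau\frac{\gamma-\beta_nS}{I}\,dt=0\,.
\end{equation}
Their proof takes place in the $S$-$I$ plane. It therefore leaves no room for a latent period, for infectious periods that are not exponential, or for asymptomatic carriers who recover at their own rate. The purpose of this paper is to extend the theorem to diseases with these features.

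We first put the problem of~\cite{FIL} in an equivalent form. Given a measurable $\beta(t)\in[\beta_q,\beta_n]$, use $s=\int_0^t\beta/\beta_n$ as the time variable. Then~\eqref{e:SIR} becomes
\begin{equation}\label{e:SIRu}
  \partial_sS=-\beta_nSI\,,\qquad \partial_sI=\beta_nSI-(\gamma+u)I\,,
  \qquad\text{where } u=\gamma\Bigl(\frac{\beta_n}{\beta}-1\Bigr)\,.
\end{equation}
The final size is unchanged, and $\int u\,ds=(\gamma/\beta_n)\int(\beta_n-\beta)\,dt$. So lowering the transmission rate to $\beta_q$ for a time $T_0$ is the same as isolating infected individuals at rate $\kappa$ for a time $T$, where
\begin{equation}\label{e:dict}
  \kappa=\gamma\Bigl(\frac{\beta_n}{\beta_q}-1\Bigr)\,,\qquad T=\frac{\beta_q}{\beta_n}\,T_0\,.
\end{equation}
It is this form of the problem that we generalize.

Let $A(t)\geq0$ be the mean rate at which an individual infected $t$ units of time ago transmits the disease, if not isolated. We assume that the \emph{infectivity profile} $A$ is bounded, vanishes on $(-\infty,0)$, and has integral $\bar A\in(0,\infty)$. The infection times of those infected initially are described by a finite measure $\mu$ on $(-\infty,0]$, of mass $I_0$. At time $t\geq0$ infected individuals of all ages are isolated at rate $u(t)$, and once isolated they transmit no more. With $Q(t)=\int_0^tu$, the susceptible fraction $S$ and the force of infection $F$ satisfy
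\begin{subequations}\label{e:KM}
\begin{align}
  \label{e:S}
  \partial_tS&=-SF\,,\qquad S(0)=S_0>0\,,\\
  \label{e:F}
  F(t)&=e^{-Q(t)}\int A(t-s)\,\mu(ds)+\int_0^tA(t-s)\,e^{Q(s)-Q(t)}S(s)F(s)\,ds\,.
\end{align}
\end{subequations}
We assume throughout that $F(t)>0$ for all $t>0$. This property does not depend on~$u$. It holds, for example, if $A>0$ on $(0,\ell)$ and $\mu((-\ell,0])>0$ for some $\ell\in(0,\infty]$.

As in~\cite{FIL}, fatalities are taken to be proportional to the total number of infections, which we denote by $R(\infty)=I_0+S_0-S(\infty)$. Our question is the following.
\begin{quote}\itshape
  For which infectivity profiles should a fixed amount of isolation effort be spent all at once, at the maximal rate?
\end{quote}
We will show that either one of the following conditions is sufficient.
\begin{itemize}
\item[(A1)] $A$ is log-concave.
\item[(A2)] Either $A=B$, or $A(t)=\int_0^t\sigma e^{-\sigma s}B(t-s)\,ds$ for some $\sigma>0$, where $B$ is bounded, integrable, right continuous and nonincreasing on $[0,\infty)$.
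\end{itemize}

\begin{theorem}\label{t:main}
Assume \textup{(A1)} or \textup{(A2)}. Fix $\kappa,T>0$, and let $\mathcal U$ be the set of all measurable $u\colon[0,\infty)\to[0,\kappa]$ with $\int_0^\infty u\leq\kappa T$. Then $R(\infty)$ attains its minimum over~$\mathcal U$, and every minimizer is equal almost everywhere to $\kappa\one_\tau$ for a single interval $\tau=[t_0,t_0+T]$. Moreover $\bar AS(t_0+T)<1$, and one of the following holds:
\begin{enumerate}
\item $t_0=0$.
\item $t_0>0$, $\bar AS(t_0)>1$, and the adjoint variable $p$ defined in~\eqref{e:adj} satisfies
\begin{equation}\label{e:minCond}
  \int_\tau pF\,dt=0\,.
\end{equation}
\end{enumerate}
Let $\mathcal R_0=\bar AS_0$. The first case occurs if $\mathcal R_0\leq1$. The second occurs if $\mathcal R_0>1$ and
\begin{equation*}
  I_0\leq\epsilon_0:=\frac{S_0\log\mathcal R_0}{e^{S_0T\sup A}-1}\,.
\end{equation*}
\end{theorem}

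\begin{remark*}
If $A(t)=\beta_ne^{-\gamma t}$ and $\mu=I_0\delta_0$, then~\eqref{e:KM} is~\eqref{e:SIRu} with $F=\beta_nI$. We check after Lemma~\ref{l:flux} that in this case~\eqref{e:minCond} yields~\eqref{e:FIL}. Hence, through~\eqref{e:dict}, Theorem~\ref{t:main} contains the result of~\cite{FIL} stated above.
\end{remark*}

Herd immunity is reached when $\bar AS=1$. Theorem~\ref{t:main} thus says that, when $\mathcal R_0>1$, this happens during the optimal quarantine.

Condition (A1) covers gamma and Weibull profiles with shape parameter at least~$1$. Since convolution preserves log-concavity, it also covers SEIR models with any number of successive latent stages and an Erlang infectious period. Condition (A2) covers SIR and SEIR models with an arbitrary distribution of the infectious period. It also covers asymptomatic carriers, whose treatment was left open in~\cite{FIL}. Indeed, suppose a fraction $\pi_i$ of the cases transmits at rate $\beta_i$ for a random time $D_i$ of finite mean. Then $B(t)=\sum_i\pi_i\beta_i\,\mathbb P(D_i>t)$ is nonincreasing.

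Under (A2) the population may in addition be heterogeneous.

\begin{proposition}\label{p:groups}
Assume \textup{(A2)}. Consider finitely many groups with susceptibilities $\xi_i>0$, relative infectivities $\eta_i>0$, and fatality ratios $d_i\geq0$ that are not all zero. Let $\partial_tS_i=-\xi_iS_iF$ and $S_i(0)>0$, where $F$ solves~\eqref{e:F} with $S=\sum_i\eta_i\xi_iS_i$. Then $\sum_id_i(S_i(0)-S_i(\infty))$ attains its minimum over $\mathcal U$, and every minimizer is equal almost everywhere to $\kappa\one_\tau$ for an interval $\tau$ of length~$T$.
\end{proposition}

All profiles in (A1) and (A2) are unimodal. One might therefore expect Theorem~\ref{t:main} to hold for every profile, or at least for every unimodal one. This is false.

\begin{theorem}\label{t:counter}
There are a profile $A$, which is positive and nondecreasing on an interval $[0,\ell]$ and zero elsewhere, initial data, and $\kappa,T>0$ with the following property. Isolating at rate $\kappa$ on a certain union of two intervals of total length $T$ gives a strictly smaller value of $R(\infty)$ than doing so on any one interval of length~$T$.
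\end{theorem}

\subsection*{Discussion and further questions}
For the SIR system the problem is well understood. Bliman and Duprez~\cite{BD} proved that the best start time of a single lockdown is unique, building on the deadline problem studied in~\cite{BDPV,Ketcheson}. Britton and Leskel\"a~\cite{BL} extended the theorem of~\cite{FIL} to lockdowns of variable intensity with an $L^1$ budget. They list latency and nonconstant recovery rates among the extensions still to be considered. Bliman et al.~\cite{BBLRV} also treat the $L^1$ budget, and allow one known change in the transmission rate.

Optimal isolation in the SIR system goes back at least to Wickwire~\cite{Wickwire}; see also~\cite{HD}. The closest result to ours that we know is due to Bolzoni, Della Marca and Groppi~\cite{BDG}. For an Erlang infectious period with no latency, and a cost combining incidence with isolation effort, they show that optimal isolation is bang-bang with at most two switches. Their profiles satisfy both (A1) and (A2). Theorem~\ref{t:main} applies to the cost $R(\infty)+c\int_0^\infty u$ with $c>0$ as well, because a minimizer of this cost minimizes $R(\infty)$ for its own budget. First order conditions for other control problems with an age of infection can be found in~\cite{DIMM}.

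Our proof starts from the standard adjoint method, and the difficulty is that the switching function solves an infinite dimensional system. Under (A2) we control its shape with a counterpart of the constancy of the Hamiltonian. Under (A1) we count ancestors along chains of infection. There we use the total positivity of log-concave kernels~\cite{Karlin}, and a comparison with a positive solution in the manner of Sturm.

Three questions are not answered here. First, we do not prove that $t_0$ is unique for nonexponential profiles. Second, we do not know whether Theorem~\ref{t:main} holds for the convolution of an arbitrary log-concave latency density with a nonincreasing~$B$. Third, the equivalence~\eqref{e:SIRu} is special to the exponential profile. For other profiles, lowering the contact rate is a different intervention from isolation, and our results concern only the latter.

\subsection*{Plan of this paper}
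Section~\ref{s:thmproof} reduces Theorem~\ref{t:main} and Proposition~\ref{p:groups} to three lemmas, which are proved in Section~\ref{s:lemmas}. Section~\ref{s:counter} contains the example for Theorem~\ref{t:counter}.

\section{Proof of Theorem~\ref{t:main}}\label{s:thmproof}

We begin by simplifying~\eqref{e:KM}. Set
\begin{equation*}
  x(t)=\int_0^tF\,,\qquad f=e^QF\,,\qquad f_0(t)=\int A(t-s)\,\mu(ds)\,.
\end{equation*}
Then $S=g(x)$ with $g(x)=S_0e^{-x}$, and
\begin{equation}\label{e:state}
  f=f_0+A*\bigl(g(x)f\bigr)\,,\qquad x(t)=\int_0^te^{-Q}f\,,
\end{equation}
where $*$ denotes convolution on $[0,\infty)$. In Proposition~\ref{p:groups} the same equations hold with $g(x)=\sum_i\eta_i\xi_iS_i(0)e^{-\xi_ix}$. In both settings $g>0$, $g'<0$, and the cost is a strictly increasing function of $x(\infty)$. We therefore minimize $x(\infty)$. We allow either choice of~$g$, with the convention that $g(x)=S_0e^{-x}$ when (A1) is assumed.

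For a bounded function $\alpha$, write
\begin{equation*}
  A^*\alpha(t)=\int_0^\infty A(r)\,\alpha(t+r)\,dr\,.
\end{equation*}
The adjoint system associated with $u\in\mathcal U$ is
\begin{equation}\label{e:adj}
  a=e^{-Q}p+Sb\,,\qquad b=A^*a\,,\qquad p(t)=1+\int_t^\infty g'(x)fb\,ds\,,
\end{equation}
and the switching function is
\begin{equation}\label{e:Psi}
  \Psi(t)=\int_t^\infty pF\,ds\,.
\end{equation}
The first lemma says that an optimal schedule isolates where $\Psi$ is largest.

\begin{lemma}\label{l:first}
For every $u\in\mathcal U$ the system~\eqref{e:adj} has a unique bounded solution. The minimum of $x(\infty)$ over $\mathcal U$ is attained. If $u$ is a minimizer, then $\int_0^\infty u=\kappa T$, and there exists $\lambda>0$ such that, almost everywhere,
\begin{equation}\label{e:bang}
  u=\kappa\ \text{ on }\{\Psi>\lambda\}\,,\qquad u=0\ \text{ on }\{\Psi<\lambda\}\,.
\end{equation}
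\end{lemma}

Since $\Psi(\infty)=0$, the essential support of a minimizer is compact. We denote its last point by~$t_e$. The next lemma relates the zeros of $p$ to herd immunity.

\begin{lemma}\label{l:herd}
Assume \textup{(A1)} or \textup{(A2)}, and let $u$ be a minimizer.
\begin{enumerate}
\item We have $\Psi(t_e)=\lambda$ and $\bar AS(t_e)<1$. Both $p$ and $b$ are positive on $[t_e,\infty)$.
\item Suppose $p$ vanishes somewhere in $(0,\infty)$, and let $t^*$ be its largest zero. Then $\Psi(t^*)>\lambda$, $a>0$ on $[t^*,\infty)$, and $\bar AS(t^*)\geq1$.
\end{enumerate}
\end{lemma}

The main step is the following.

\begin{lemma}\label{l:interval}
Assume \textup{(A1)} or \textup{(A2)}, and let $u$ be a minimizer. Then the set $\{t\geq0:\Psi(t)\geq\lambda\}$ is a compact interval, and $\Psi>\lambda$ in its interior.
\end{lemma}

We deduce our positive results from these lemmas before proving them.

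\begin{proof}[Proof of Theorem~\ref{t:main} and Proposition~\ref{p:groups}]
By Lemmas~\ref{l:first} and~\ref{l:interval} a minimizer exists, and any minimizer is $\kappa\one_\tau$ for the interval $\tau=\{\Psi\geq\lambda\}$. Since $\int u=\kappa T$, we have $\tau=[t_0,t_0+T]$. This proves Proposition~\ref{p:groups} and the first assertion of Theorem~\ref{t:main}. Lemma~\ref{l:herd} gives $\bar AS(t_0+T)<1$.

Suppose $t_0>0$. Then $\Psi=\lambda$ at both ends of~$\tau$, which is~\eqref{e:minCond}. In particular $p$ vanishes in the interior of~$\tau$, so $t^*>t_0$. As $S$ is strictly decreasing, Lemma~\ref{l:herd} gives
\begin{equation*}
  \mathcal R_0>\bar AS(t_0)>\bar AS(t^*)\geq1\,.
\end{equation*}
Thus case~(2) holds, and it cannot occur when $\mathcal R_0\leq1$.

Suppose finally that $\mathcal R_0>1$ and $t_0=0$. Then $\bar AS(T)<1$, that is, $x(T)>\log\mathcal R_0$. On the other hand~\eqref{e:state} gives $f(t)\leq(\sup A)(I_0+S_0\int_0^tf)$. By Gronwall's inequality,
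\begin{equation*}
  x(T)\leq\int_0^Tf\leq\frac{I_0}{S_0}\bigl(e^{S_0T\sup A}-1\bigr)\,.
\end{equation*}
Hence $I_0>\epsilon_0$, which finishes the proof.
\end{proof}

\section{Proof of Lemmas}\label{s:lemmas}

We first record some basic facts about~\eqref{e:state}. Picard iteration gives a unique bounded local solution. It is nonnegative, because for given $x$ the equation for $f$ is linear with a nonnegative kernel. Since
\begin{equation*}
  \int Sf\,dt\leq e^{\kappa T}\int g(x)\,x'\,dt\leq e^{\kappa T}\int_0^\infty g\,,
\end{equation*}
the solution is global, and $f$ is bounded in $L^1\cap L^\infty$ uniformly in~$u$. Integrating~\eqref{e:state} gives $\|f\|_1\geq\|f_0\|_1+\bar AS(\infty)\|f\|_1$. Also $\|f_0\|_1>0$, as otherwise $f$ would vanish almost everywhere. Therefore
\begin{equation}\label{e:subcrit}
  \bar AS(\infty)<1\,.
\end{equation}

Choose $\bar t$ with $\theta:=\bar AS(\bar t)<1$, and for $\Lambda>0$ define the weight
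\begin{equation*}
  \omega(t)=\exp\Bigl(-\Lambda\min\{t,\bar t+1\}-\Lambda\int_0^tf\Bigr)\,.
\end{equation*}
It is decreasing and bounded away from~$0$. For all large $\Lambda$ we have
\begin{equation}\label{e:weight}
  S\,A^*\omega\leq\theta\omega\,,\qquad \int_t^\infty\omega f\leq\frac{\omega(t)}{\Lambda}\,.
\end{equation}
Indeed, the second inequality follows from $\Lambda\omega f\leq-\omega'$. The first is clear for $t\geq\bar t$, and for $t<\bar t$ it follows from $\omega(t+r)\leq\omega(t)e^{-\Lambda\min\{r,1\}}$ and dominated convergence.

One consequence of~\eqref{e:weight} is a maximum principle. For $\alpha\in L^\infty(c,\infty)$,
\begin{equation}\label{e:max}
  \alpha\geq S\,A^*\alpha\ \text{ a.e.\ on }(c,\infty)\quad\Longrightarrow\quad\alpha\geq0\ \text{ a.e.\ on }(c,\infty)\,.
\end{equation}
To see this, note that the negative part satisfies $\alpha^-\leq S\,A^*\alpha^-$. Hence $\|\alpha^-/\omega\|_\infty\leq\theta\|\alpha^-/\omega\|_\infty$, and so $\alpha^-=0$.

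\begin{proof}[Proof of Lemma~\ref{l:first}]
By the Arzel\`a--Ascoli theorem, the functions $Q$ with $Q'\in\mathcal U$ and $Q(0)=0$ form a compact set under locally uniform convergence. By Gronwall's inequality, $x(t)$ depends continuously on $Q$ for each finite~$t$. Thus $x(\infty)=\sup_tx(t)$ is lower semicontinuous, and it attains its minimum.

Now fix $u\in\mathcal U$, and define an operator on $L^1(0,\infty)$ by
\begin{equation*}
  K\phi=A*\Bigl(S\phi+g'(x)f\int_0^{\,\cdot}e^{-Q}\phi\Bigr)\,.
\end{equation*}
By Fubini's theorem and~\eqref{e:weight},
\begin{equation*}
  \int\omega|K\phi|\leq\Bigl(\theta+\frac{\bar A\,|g'(0)|}{\Lambda}\Bigr)\int\omega|\phi|\,.
\end{equation*}
Taking $\Lambda$ large shows that $1-K$ is invertible on $L^1$, and so $1-K^*$ is invertible on~$L^\infty$. The system~\eqref{e:adj} is exactly $(1-K^*)a=e^{-Q}$. It therefore has a unique bounded solution.

Let $v\in\mathcal U$, put $h(t)=\int_0^t(v-u)$, and replace $Q$ by $Q+\epsilon h$ in~\eqref{e:state}. The map $(f,\epsilon)\mapsto x$ is smooth from $L^1\times\R$ to $L^\infty$. Hence $(f,\epsilon)\mapsto f-f_0-A*(g(x)f)$ is smooth with values in~$L^1$, and its derivative in $f$ is $1-K$. By the implicit function theorem the solution is differentiable in $\epsilon$ at~$0$. The derivatives $\phi\in L^1$ of $f$ and $y\in L^\infty$ of $x$ satisfy
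\begin{equation*}
  \phi=A*\bigl(S\phi+g'(x)fy\bigr)\,,\qquad y'=e^{-Q}\phi-Fh\,,\qquad y(0)=0\,.
\end{equation*}
Multiply the first equation by $a$ and integrate. By~\eqref{e:adj} this gives $\int pe^{-Q}\phi=-\int p'y$, that is, $\int(py)'=-\int pFh$. Since $p(\infty)=1$, we conclude that
\begin{equation*}
  y(\infty)=-\int_0^\infty pFh=-\int_0^\infty\Psi\,(v-u)\,.
\end{equation*}
As $\mathcal U$ is convex, a minimizer $u$ must maximize $\int\Psi v$ over $v\in\mathcal U$.

The function $\Psi$ is continuous, tends to $0$, and is positive for large~$t$. So there is a $\lambda>0$ with $|\{\Psi>\lambda\}|\leq T\leq|\{\Psi\geq\lambda\}|$. For every $v\in\mathcal U$,
\begin{equation*}
  \int\Psi v=\int(\Psi-\lambda)v+\lambda\int v\leq\kappa\int(\Psi-\lambda)^++\lambda\kappa T\,.
\end{equation*}
By the choice of $\lambda$, equality holds for some~$v$. It must then hold for~$u$, which gives~\eqref{e:bang} and $\int u=\kappa T$.
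\end{proof}

For the rest of this section we assume (A1) or (A2), and fix a minimizer~$u$. In both cases $A$ has bounded variation, so $b=A^*a$ is Lipschitz. By~\eqref{e:adj}, $p$ and $a$ are Lipschitz too. It follows that $b$ is continuously differentiable, with $b'=A^*a'$. When we differentiate the first equation in~\eqref{e:adj}, the terms $e^{-Q}p'$ and $S'b$ cancel. We obtain
\begin{equation}\label{e:aprime}
  a'-S\,A^*a'=-ue^{-Q}p\qquad\text{a.e.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:herd}]
On $(t_e,\infty)$ the right side of~\eqref{e:aprime} vanishes. Applying~\eqref{e:max} to $\pm a'$ shows that $a$ is a constant $a_\infty$ there. Hence
\begin{equation}\label{e:late}
  b=\bar Aa_\infty\,,\qquad e^{-Q}p=(1-\bar AS)\,a_\infty\qquad\text{on }[t_e,\infty)\,.
\end{equation}
Letting $t\to\infty$ and using~\eqref{e:subcrit}, we find $a_\infty>0$. So on a neighborhood of $[t_e,\infty)$ we have $b>0$, and $p$ is strictly increasing.

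By~\eqref{e:bang}, $\Psi\geq\lambda$ on the support of $u$ and $\Psi\leq\lambda$ on $[t_e,\infty)$. Thus $\Psi(t_e)=\lambda$. If $p(t_e)\leq0$, then $p<0$ just before~$t_e$. There we would have $\Psi<\lambda$ and $u=0$, contradicting the definition of~$t_e$. So $p(t_e)>0$, and~\eqref{e:late} gives the first assertion.

For the second, note that $t^*<t_e$ and that $p>0$ on $(t^*,\infty)$. Hence $\Psi(t^*)>\Psi(t_e)=\lambda$. On $(t^*,\infty)$ we have $a-S\,A^*a=e^{-Q}p>0$. By~\eqref{e:max} we get $a\geq0$ there, and then $a\geq e^{-Q}p>0$. Consequently $a(t^*)=S(t^*)b(t^*)>0$ as well. Finally~\eqref{e:aprime} and~\eqref{e:max} show that $a'\leq0$ on $(t^*,\infty)$. Therefore
\begin{equation*}
  a(t^*)=S(t^*)\,A^*a(t^*)\leq\bar AS(t^*)\,a(t^*)\,,
\end{equation*}
and $\bar AS(t^*)\geq1$.
\end{proof}

To prove Lemma~\ref{l:interval} we need to keep track of the force still to be exerted by those who are already infected. Let $m$ be the measure on $\R$ that equals $\mu$ on $(-\infty,0]$ and $Sf\,ds$ on $(0,\infty)$. Then $f(r)=\int A(r-s)\,m(ds)$. For $r\geq t\geq0$ and bounded~$\alpha$, define
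\begin{equation*}
  f_t(r)=\int_{(-\infty,t]}A(r-s)\,m(ds)\,,\qquad\Phi_\alpha(t)=\int_t^\infty f_t(r)\,\alpha(r)\,dr\,.
\end{equation*}

\begin{lemma}\label{l:flux}
For every bounded $\alpha$,
\begin{equation}\label{e:flux}
  \Phi_\alpha(t)=\int_t^\infty f\,(\alpha-S\,A^*\alpha)\,ds\,.
\end{equation}
In particular $\Phi_a=\Psi$ and $\Phi_1'=f(\bar AS-1)$. Moreover $\Phi_1>0$, and
\begin{equation}\label{e:H}
  \Phi_{a'}=-\kappa\,(\Psi-\lambda)^+\,.
\end{equation}
\end{lemma}

\begin{proof}
For $r>t$ we have $f(r)=f_t(r)+\int_t^rA(r-s)S(s)f(s)\,ds$. Multiplying by $\alpha(r)$ and integrating gives~\eqref{e:flux}. If $\Phi_1(t)=0$, the same identity and Gronwall's inequality give $f=0$ a.e.\ on $(t,\infty)$, which is excluded.

By~\eqref{e:flux} and~\eqref{e:aprime}, $\Phi_{a'}(t)=-\int_t^\infty upF=\int_t^\infty u\Psi'$. Since $\Psi'=0$ a.e.\ on $\{\Psi=\lambda\}$, condition~\eqref{e:bang} shows that $u\Psi'$ is the derivative of $\kappa(\Psi-\lambda)^+$. This proves~\eqref{e:H}.
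\end{proof}

\begin{remark*}
We can now recover~\eqref{e:FIL}. If $A(t)=\beta_ne^{-\gamma t}$ and $F=\beta_nI$, then $\Phi_\alpha=e^QI\,A^*\alpha$. With $v=e^Qb$, Lemma~\ref{l:flux} gives $Iv=\Psi$, and $Iv'=\Phi_{a'}+\kappa\Psi=\kappa\lambda$ on~$\tau$. Condition~\eqref{e:minCond} says that $v=\lambda/I$ at both ends of~$\tau$. Hence
\begin{equation*}
  \int_\tau\frac{\kappa}{I}=\int_\tau\Bigl(\frac1I\Bigr)'=\int_\tau\frac{\gamma+\kappa-\beta_nS}{I}\,.
\end{equation*}
This is~\eqref{e:FIL}, because the change of time is affine on~$\tau$.
\end{remark*}

The identity~\eqref{e:H} plays the role of the constancy of the Hamiltonian. It is all we need under (A2).

\begin{proof}[Proof of Lemma~\ref{l:interval} under \textup{(A2)}]
We claim that $b>0$ on $(0,\infty)$. Granting this, $p$ is strictly increasing. By~\eqref{e:Psi}, $\Psi$ is then either strictly decreasing, or strictly increasing up to $t^*$ and strictly decreasing afterwards. The lemma follows.

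Suppose the claim is false. By Lemma~\ref{l:herd}, $b$ has a largest zero $t>0$, and $b>0$ on $(t,\infty)$. Thus $b'(t)\geq0$, and $p$ is strictly increasing on $[t,\infty)$. If $p(t)\geq0$, then $a>0$ on $(t,\infty)$ and so $b(t)>0$, which is impossible. Hence $p(t)<0$, and for all $r>t$,
\begin{equation}\label{e:amin}
  a(r)>e^{-Q(r)}p(r)>e^{-Q(r)}p(t)\geq e^{-Q(t)}p(t)=a(t)\,.
\end{equation}

Next we separate the latent individuals from the infectious ones, by writing
\begin{equation*}
  f_t(t+r)=E\,A(r)+H(r)\qquad(r\geq0)\,.
\end{equation*}
Here $E\geq0$ is a constant, and $H$ is nonincreasing, right continuous and integrable, with $H(0)=f(t)>0$. If $A=B$ we simply take $E=0$. In the other case of (A2) we have $A(0)=0$, and for $y,r\geq0$,
\begin{equation*}
  A(y+r)=e^{-\sigma y}A(r)+\int_0^y\sigma e^{-\sigma z}B(y+r-z)\,dz\,.
\end{equation*}
The last term is nonincreasing in~$r$. Setting $y=t-s$ and integrating over $s\leq t$ against $m$ gives the decomposition.

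Write $H(r)=\nu((r,\infty))$, where $\nu$ is a nonzero finite measure on $(0,\infty)$. By Fubini's theorem and~\eqref{e:amin},
\begin{equation*}
  \Phi_{a'}(t)=E\,b'(t)+\int\bigl(a(t+r)-a(t)\bigr)\,\nu(dr)>0\,.
\end{equation*}
This contradicts~\eqref{e:H}, and proves the claim.
\end{proof}

Under (A1) we do not try to determine the sign of $b$. Instead we bound the integrals of $Sfb$ from below. In the next lemma, $n_t(r)$ can be thought of as the mean number of ancestors infected after time $t$, for an individual infected at time~$r$.

\begin{lemma}\label{l:count}
Assume \textup{(A1)}, and let $t\geq0$. There is a nondecreasing function $n_t\colon[t,\infty)\to[0,\infty)$, with $n_t(t)=0$, such that the following hold for every $c>t$.
\begin{enumerate}
\item If $\alpha$ is bounded and $\alpha\geq0$ on $(c,\infty)$, then
\begin{equation}\label{e:count}
  \int_t^cSf\,A^*\alpha\,ds\geq\int_t^c\Phi_\alpha\,dn_t\,,
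\end{equation}
where the right side is a Riemann--Stieltjes integral.
\item If $n_t(c)=0$, then $A=0$ a.e.\ on $(0,c-t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<c<r$ and $s<s'$, log-concavity gives
\begin{equation*}
  A(c-s)A(r-s')-A(c-s')A(r-s)\geq0\,.
\end{equation*}
Let $h\colon\R\to[0,\infty)$ be nondecreasing, and let $m'$ be a finite measure. Multiply this inequality by $h(s')-h(s)$ and integrate over $s<s'$ against $m'\otimes m'$. The result is
\begin{equation}\label{e:TP}
  \int A(r-\cdot)\,h\,dm'\int A(c-\cdot)\,dm'\geq\int A(c-\cdot)\,h\,dm'\int A(r-\cdot)\,dm'\,.
\end{equation}
With $m'=m$, this says that $Ph(r):=f(r)^{-1}\int A(r-\cdot)\,h\,dm$ is nondecreasing in $r>0$.

Define functions on $(t,\infty)$ by $n^{(0)}=0$ and $n^{(j+1)}=P\bigl[(1+n^{(j)})\one_{(t,\infty)}\bigr]$. By induction each $n^{(j)}$ is nondecreasing, $n^{(j)}\leq n^{(j+1)}$, and
\begin{equation*}
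  n^{(j)}(r)f(r)\leq(\sup f)\bigl(e^{S_0(r-t)\sup A}-1\bigr)\,.
\end{equation*}
So the limit $n=n_t$ is finite and nondecreasing. We set $n(t)=0$. By monotone convergence,
\begin{equation}\label{e:n}
  n(r)f(r)=\int_t^rA(r-s)\bigl(1+n(s)\bigr)S(s)f(s)\,ds\qquad(r>t)\,.
\end{equation}
Taking $r=c$ proves the second assertion.

Now apply~\eqref{e:TP} with $h=(1+n)\one_{(t,\infty)}$, and with $m'$ the restriction of $m$ to $(-\infty,c]$. After dividing by $f(c)$ we obtain
\begin{equation}\label{e:nlate}
  \int_t^cA(r-s)\bigl(1+n(s)\bigr)S(s)f(s)\,ds\geq n(c)f_c(r)\qquad(r>c)\,.
\end{equation}
Integrate~\eqref{e:n} against $\alpha$ over $(t,c)$, integrate~\eqref{e:nlate} against $\alpha\geq0$ over $(c,\infty)$, and add. This gives
\begin{equation*}
  \int_t^c(1+n)\,Sf\,A^*\alpha\geq\int_t^cnf\alpha+n(c)\Phi_\alpha(c)\,.
\end{equation*}
Subtracting $\int_t^cnSf\,A^*\alpha$ and using~\eqref{e:flux}, we find
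\begin{equation*}
  \int_t^cSf\,A^*\alpha\geq-\int_t^cn\,\Phi_\alpha'+n(c)\Phi_\alpha(c)\,.
\end{equation*}
An integration by parts turns this into~\eqref{e:count}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:interval} under \textup{(A1)}]
If $p$ has no zero in $(0,\infty)$, then $\Psi$ is strictly decreasing and there is nothing to prove. Otherwise let $t^*$ be as in Lemma~\ref{l:herd}, so that $\Psi$ is strictly decreasing on $[t^*,\infty)$. Here $g'(x)=-S$, and so $p'=Sfb$. We apply~\eqref{e:count} with $\alpha=a$ and $c=t^*$ to obtain
\begin{equation}\label{e:pbound}
  -p(t)=\int_t^{t^*}Sfb\,ds\geq\int_t^{t^*}\Psi\,dn_t\qquad(0\leq t<t^*)\,.
\end{equation}

We first show that
\begin{equation}\label{e:posimplies}
  \Psi>0\text{ on }[t,t^*]\quad\Longrightarrow\quad p(t)<0\qquad(0\leq t<t^*)\,.
\end{equation}
If $n_t(t^*)>0$, the right side of~\eqref{e:pbound} is positive. If $n_t(t^*)=0$, then $A=0$ a.e.\ on $(0,t^*-t)$. In that case $b(s)=\int_{t^*}^\infty A(r-s)a(r)\,dr>0$ for $s\in(t,t^*)$, and the middle term of~\eqref{e:pbound} is positive.

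Let $t_2\geq0$ be the smallest time such that $\Psi\geq\lambda$ on $[t_2,t^*]$. By~\eqref{e:posimplies}, $\Psi$ is strictly increasing on $[t_2,t^*]$. It remains to show that $\Psi<\lambda$ on $[0,t_2)$, so we may assume $t_2>0$. Then $\Psi(t_2)=\lambda$, and~\eqref{e:posimplies} shows that $\Psi<\lambda$ just before~$t_2$. Suppose, for a contradiction, that there is a $t_1\in[0,t_2)$ with
\begin{equation}\label{e:gap}
  \Psi(t_1)=\lambda\,,\qquad\Psi<\lambda\ \text{ on }(t_1,t_2)\,.
\end{equation}
By~\eqref{e:bang}, $Q$ is constant on $[t_1,t_2]$.

We do not know that $\Psi$ is positive on this interval, so we compare it with the positive function~$\Phi_1$. Let $k\geq0$ be the smallest number such that $\Psi+k\Phi_1\geq0$ on $[t_1,t_2]$. Fix $t\in(t_1,t_2)$. By Lemma~\ref{l:herd}, $\bar AS(t_2)\geq1$. Using this, and~\eqref{e:count} with $\alpha=1$ and $c=t_2$, we get
\begin{equation*}
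  e^{Q(t)}\bigl(\bar AS(t)-1\bigr)\geq e^{Q(t)}\bar A\bigl(S(t)-S(t_2)\bigr)=\bar A\int_t^{t_2}Sf\geq\int_t^{t_2}\Phi_1\,dn_t\,.
\end{equation*}
Since $\Psi>0$ on $[t_2,t^*]$, \eqref{e:pbound} also gives $-p(t)\geq\int_t^{t_2}\Psi\,dn_t$. Therefore, for a.e.\ $t\in(t_1,t_2)$,
\begin{equation*}
  (\Psi+k\Phi_1)'=F\,\bigl(-p+ke^{Q}(\bar AS-1)\bigr)\geq F\int_t^{t_2}(\Psi+k\Phi_1)\,dn_t\geq0\,.
\end{equation*}
It follows that $\Psi+k\Phi_1\geq\Psi(t_1)=\lambda>0$ on $[t_1,t_2]$. By minimality, $k=0$. But then $\Psi\geq\lambda$ on $[t_1,t_2]$, which contradicts~\eqref{e:gap}.
\end{proof}

\section{A unimodal profile for which splitting is better}\label{s:counter}

We end with the example announced in Theorem~\ref{t:counter}. Let $L$ be large, let $w\geq1$, and take
\begin{gather*}
  A=\one_{[0,4L]}+w\one_{(4L,4L+1]}\,,\qquad\kappa=\tfrac12\,,\qquad T=\tfrac52L\,,\\
  S_0=1\,,\qquad\mu=\epsilon\,\delta_{-3L}\,,\qquad\epsilon=e^{-3L/4}\,.
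\end{gather*}
Dividing $S_0$ and $\mu$ by $1+\epsilon$ and multiplying $A$ by $1+\epsilon$ does not change~$F$, so the population can be normalized to~$1$ afterwards. In this example every infection ends with a burst of infectivity, and the initial cases reach theirs at time~$L$. We first let $w\to\infty$ with $L$ fixed, then locate the best single interval, and finally improve on it.

\begin{proof}[Proof of Theorem~\ref{t:counter}]
On $[0,L]$ no infection is older than~$4L$. Hence $F=I$ there, where
\begin{equation}\label{e:toy}
  S'=-SI\,,\qquad I'=(S-u)I\,,\qquad S(0)=1\,,\qquad I(0)=\epsilon\,.
\end{equation}
This system does not involve~$w$. Let $G(s)=\int_{4L}^{4L+1}e^{Q(s)-Q(s+r)}\,dr$. Both $G$ and its Lipschitz constant are at most~$1$. Integrating~\eqref{e:F} gives
\begin{equation*}
  \frac{x(\infty)}{w}=\epsilon\int_L^{L+1}e^{-Q}+\int_0^\infty G\,SF+O\Bigl(\frac Lw\Bigr)\,.
\end{equation*}
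On $(L,L+1]$ we have $F\geq w\epsilon e^{-\kappa T}$. So, as $w\to\infty$, the measure $SF\,ds$ on $(L,\infty)$ concentrates at $L$ with mass $S(L)$. Therefore $x(\infty)/w$ converges, uniformly in $u\in\mathcal U$, to
\begin{equation*}
  J(u)=\epsilon\int_L^{L+1}e^{-Q}+\int_0^LG\,SI+G(L)S(L)\,.
\end{equation*}
It suffices to find a union of two intervals for which $J$ is smaller than its infimum over single intervals of length~$T$.

Put $z=Q(L)-L/4$, $N=S(L)+I(L)$, and $c_0=\int_0^1e^{-r/2}\,dr\in(\frac12,1)$. Keeping only the first term of $J$ shows that $e^LJ\geq c_0e^{-z}$ for every~$u$. Suppose now that $u=\kappa\one_\tau$, where $|\tau|=T$ and $[L,L+1]\subseteq\tau\subseteq[0,4L]$. Then $G=e^{Q-5L/4}$, and $(e^QI)'=e^QSI$ by~\eqref{e:toy}. Hence
\begin{equation}\label{e:J}
  e^LJ=c_0e^{-z}+e^zN-e^{-L}\,.
\end{equation}

Consider the intervals $\tau=[t_0,t_0+T]$. For $t_0\leq L$, formula~\eqref{e:J} applies with $z=L/4-t_0/2$. Since $N\leq1+\epsilon$, the choice $t_0=L/2$ gives $e^LJ<3$. For $t_0\geq L$ we have $e^LJ\geq c_0e^{L/4}>3$. So the infimum over single intervals is attained at some $t_0\in[0,L]$, which we now fix. For this interval $e^{-z}\leq6$. For $t\leq L$ it follows that
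\begin{equation*}
  I(t)\leq\epsilon e^{t-Q(t)}\leq6e^{-(L-t)/2}\,,\qquad1-S(t)\leq\int_0^tI\leq12e^{-(L-t)/2}\,.
\end{equation*}
In particular $N\geq S(L)\geq e^{-12}$, and then~\eqref{e:J} gives $e^z\leq4e^{12}$. Thus $z$ is bounded independently of~$L$, and $t_0=L/2-2z$ lies in $(0,L)$ when $L$ is large. Moreover $\int_0^L(1-S)\leq24$, so that
\begin{equation}\label{e:Ilower}
  I(L)\geq e^{-24-z}\,,\qquad I(t)\geq e^{-24}e^{(t-t_0)/2}I(t_0)\quad\text{for }t\in[t_0,L]\,.
\end{equation}

Keep this control fixed. Let $N_S(t)$ and $N_I(t)$ be the derivatives of $N$ with respect to the state $(S(t),I(t))$ of~\eqref{e:toy}. They satisfy $N_I'=S(N_S-N_I)+uN_I$, and so
\begin{equation}\label{e:INI}
  (IN_I)'=SI\,N_S\,.
\end{equation}
We claim that $N_S(t_0)<0$ for large~$L$. On $[t_0,L]$ the function $W(t)=\int_{t_0}^tI$ satisfies
\begin{equation*}
  W'=I=I(t_0)+S(t_0)\bigl(1-e^{-W}\bigr)-\tfrac12W\,,\qquad N=S(t_0)+I(t_0)-\tfrac12W(L)\,.
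\end{equation*}
The equation for $W$ is autonomous, so $I$ solves its linearization. Variation of constants then gives
\begin{equation*}
  N_S(t_0)=1-\frac{I(L)}2\int_{t_0}^L\frac{1-e^{-W}}{I}\,dt\,.
\end{equation*}
The equation for $W$ also shows that $1-e^{-W}\geq I-I(t_0)$. By~\eqref{e:Ilower} the last integral is at least $L-t_0-2e^{24}$. This tends to infinity with~$L$, while $I(L)$ stays bounded below. The claim follows.

Fix such an~$L$. By~\eqref{e:INI} there is a $t'\in(0,t_0)$ with $(IN_I)(t')>(IN_I)(t_0)$. For small $\eta>0$, replace $\tau$ by
\begin{equation*}
  [t',t'+\eta]\cup[t_0+\eta,t_0+T]\,.
\end{equation*}
Formula~\eqref{e:J} still applies, and $z$ is unchanged. By the first variation formula for~\eqref{e:toy}, $N$ changes by
\begin{equation*}
  \kappa\eta\bigl((IN_I)(t_0)-(IN_I)(t')\bigr)+o(\eta)\,,
\end{equation*}
which is negative for small~$\eta$. So this union of two intervals has a strictly smaller value of $J$ than the best single interval. Taking $w$ large finishes the proof.
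\end{proof}

\begin{thebibliography}{99}

\bibitem{BBLRV}
P.-A. Bliman, A. Bouali, P. Loisel, A. Rapaport and A. Virelizier,
\emph{On the problem of minimizing the epidemic final size for SIR model by social distancing},
Math. Biosci. Eng. (2026), hal-05194927.

\bibitem{BD}
P.-A. Bliman and M. Duprez,
\emph{How best can finite-time social distancing reduce epidemic final size?},
J. Theoret. Biol. \textbf{511} (2021), 110557.

\bibitem{BDPV}
P.-A. Bliman, M. Duprez, Y. Privat and N. Vauchelet,
\emph{Optimal immunity control and final size minimization by social distancing for the SIR epidemic model},
J. Optim. Theory Appl. \textbf{189} (2021), 408--436.

\bibitem{BDG}
L. Bolzoni, R. Della Marca and M. Groppi,
\emph{On the optimal control of SIR model with Erlang-distributed infectious period: isolation strategies},
J. Math. Biol. \textbf{83} (2021), 36.

\bibitem{BL}
T. Britton and L. Leskel\"a,
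\emph{Optimal intervention strategies for minimizing total incidence during an epidemic},
SIAM J. Appl. Math. \textbf{83} (2023), 354--373.

\bibitem{DIMM}
A. d'Onofrio, M. Iannelli, P. Manfredi and G. Marinoschi,
\emph{Optimal epidemic control by social distancing and vaccination of an infection structured by time since infection: the COVID-19 case study},
arXiv:2405.06628.

\bibitem{FIL}
Y. Feng, G. Iyer and L. Li,
\emph{Scheduling fixed length quarantines to minimize the total number of fatalities during an epidemic},
J. Math. Biol. \textbf{82} (2021), 69.

\bibitem{HD}
E. Hansen and T. Day,
\emph{Optimal control of epidemics with limited resources},
J. Math. Biol. \textbf{62} (2011), 423--451.

\bibitem{Karlin}
S. Karlin,
\emph{Total Positivity}, Vol.~I, Stanford University Press, 1968.

\bibitem{KM}
W. O. Kermack and A. G. McKendrick,
\emph{A contribution to the mathematical theory of epidemics},
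Proc. Roy. Soc. London A \textbf{115} (1927), 700--721.

\bibitem{Ketcheson}
D. I. Ketcheson,
\emph{Optimal control of an SIR epidemic through finite-time non-pharmaceutical intervention},
J. Math. Biol. \textbf{83} (2021), 7.

\bibitem{Wickwire}
K. H. Wickwire,
\emph{Optimal isolation policies for deterministic and stochastic epidemics},
Math. Biosci. \textbf{26} (1975), 325--346.

\end{thebibliography}
\end{document}
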